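# A Pfaffian homomorphism behind the spinor–oscillator correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit homomorphism from $U(\mathfrak{sp}_{2n})$ to the tensor product of the $n$-th Weyl algebra with $U(\mathfrak{so}_{2n})$, in which $n-1$ Pfaffians are inverted. It turns any $\mathfrak{so}_{2n}$-module $M$ on which these Pfaffians are invertible, together with any Weyl algebra module $N$, into an $\mathfrak{sp}_{2n}$-module $N\otimes M$. Every indecomposable infinite-dimensional bounded $\mathfrak{sp}_{2n}$-module has this form. So does every module in category $\mathcal O$ whose weights have no integer coordinate. This extends the realization of simple and injective bounded modules by Futorny, Grantcharov, Ramirez and Zadunaisky, and gives the general correspondence they proposed.

## 1. Introduction

### 1.1. Known results

We work over $\mathbb C$, with $n\ge2$. A weight module is *bounded* if its weight multiplicities are uniformly bounded.

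Mathieu [Ma] classified the simple bounded $\mathfrak{sp}_{2n}$-modules. The central characters and maximal multiplicities of the infinite-dimensional ones are governed by the finite-dimensional $\mathfrak{so}_{2n}$-modules $L_D(\lambda)$ of *spinor type*, meaning $\lambda\in(\frac12+\mathbb Z)^n$. Grantcharov and Serganova [GS] described the blocks of bounded modules by quivers, some of which are wild for $n\ge3$. Soergel's theorem [So] gives abstract equivalences between the relevant blocks of category $\mathcal O$ in types $C$ and $D$.

The best explicit result I know is that of Futorny, Grantcharov, Ramirez and Zadunaisky [FGRZ]. They add a column with entries in $\mu+\mathbb Z^n$, where $\mu\in(\mathbb C\setminus\mathbb Z)^n$, to the tableaux of a spinor-type module $L_D(\lambda)$. This gives an injective bounded $\mathfrak{sp}_{2n}$-module $V(\mu,\lambda)$. Every infinite-dimensional simple bounded module is a subquotient of some $V(\mu,\lambda)$. They also treat generic tableaux, and they propose that a module $V(\mu,M)$ with a tableaux realization should exist, for generic $\mu$, whenever $M$ is an $\mathfrak{so}_{2n}$-module with a basis of "$C$-regular" tableaux.

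Related work includes an equivalence of spinor and oscillator categories in infinite rank [SS], and a decomposition of a localization of $U(\mathfrak{sp}_{2n})$ using the minimal finite $W$-algebra [W].

The construction of [FGRZ] uses only the set indexing a basis of $M$. Here the $\mathfrak{sp}_{2n}$-action is built from the $\mathfrak{so}_{2n}$-action itself.

### 1.2. Notation

Let $V$ have basis $v_{\pm1},\dots,v_{\pm n}$ and symmetric form $(v_i,v_j)=\delta_{i,-j}$. Put $V_k=\langle v_{\pm1},\dots,v_{\pm k}\rangle$. The Lie algebra $\mathfrak{so}_{2k}$ is spanned by the operators
$$J(a,b):c\mapsto(b,c)a-(a,c)b\qquad(a,b\in V_k),$$
and $[g,J(a,b)]=J(ga,b)+J(a,gb)$. The noncommutative Pfaffian
$$\operatorname{Pf}(a_1\wedge\dots\wedge a_{2k})=\sum_{\sigma\in S_{2k}}\operatorname{sgn}(\sigma)\,J(a_{\sigma(1)},a_{\sigma(2)})\cdots J(a_{\sigma(2k-1)},a_{\sigma(2k)})$$
is an equivariant map $\bigwedge^{2k}V\to U(\mathfrak{so}_{2n})$. Let $\omega_k$ span $\bigwedge^{2k}V_k$, and set
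$$P_k=\operatorname{Pf}(\omega_k),\qquad H_k=J(v_k,v_{-k}),\qquad \kappa_k=\sum_{j=1}^{k-1}J(v_j,v_{-k})J(v_{-j},v_{-k}).$$

Let $\mathcal A$ be the Weyl algebra on $z_1,\dots,z_n,\partial_1,\dots,\partial_n$. We extend multilinear expressions $\mathbb C[z]$-linearly and put
$$u_k=v_k-z_kv_{-k},\qquad w_k=v_k+z_kv_{-k}.$$
Then $(u_k,w_k)=0$ and $(w_k,w_k)=-(u_k,u_k)=2z_k$.

Realize $\mathfrak{sp}_{2n}$ as the symmetrized quadratic expressions in variables $x_k,p_k$, whose only nonzero commutators are $[p_k,x_k]=\frac12$. The subalgebra $\mathfrak{sp}_{2k}$ has standard module $W_k=\langle x_j,p_j:j\le k\rangle$. The elements
$$e_k=x_k^2,\qquad f_k=p_k^2,\qquad h_k=[f_k,e_k],\qquad q_k=x_kx_{k+1}$$
generate $\mathfrak{sp}_{2n}$.

Weights are written in the coordinates $H_k$, respectively $h_k$. As in [FGRZ], the positive roots are $-\varepsilon_k\pm\varepsilon_j$ for $j<k$, together with $-2\varepsilon_k$ in type $C$. Thus $\rho_D=(0,-1,\dots,1-n)$ and $\rho_C=\rho_D-\mathbf 1$. The common root lattice is $Q$. Verma modules and their simple quotients are denoted $\Delta_C,\Delta_D$ and $L_C,L_D$.

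The Harish-Chandra isomorphism identifies central elements with Weyl-invariant polynomials in $\ell=\lambda+\rho$. This gives an inclusion of centres $\iota:Z(\mathfrak{sp}_{2k})\to Z(\mathfrak{so}_{2k})$. The central element $P_k\neq0$ has degree $k$ and changes sign under $v_1\leftrightarrow v_{-1}$. It therefore corresponds to a nonzero multiple of $\ell_1\cdots\ell_k$.

### 1.3. Results

**Theorem A.** *Let $\mathcal A\otimes U(\mathfrak{so}_{2n})\to R$ be any algebra homomorphism under which $P_1,\dots,P_{n-1}$ become invertible. There is a homomorphism $\Phi:U(\mathfrak{sp}_{2n})\to R$ with*
$$\begin{aligned}
e_k&\mapsto z_k, & f_k&\mapsto(z_k\partial_k+H_k+1)\partial_k-\kappa_k,\\
h_k&\mapsto2z_k\partial_k+H_k+1,\quad & q_k&\mapsto\tfrac12P_k^{-1}\big[P_k,J(u_k,w_{k+1})\big].
\end{aligned}\tag{1}$$
*Moreover, $\Phi(c)=\iota(c)$ for all $c\in Z(\mathfrak{sp}_{2k})$ and all $k\le n$.*

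Call an $\mathfrak{so}_{2n}$-module $M$ *nondegenerate* if $P_1,\dots,P_{n-1}$ act bijectively on it. For such $M$ and any $\mathcal A$-module $N$, Theorem A makes $N\otimes M$ an $\mathfrak{sp}_{2n}$-module, denoted $N\boxtimes M$. This is functorial and exact in both variables. Neither factor needs to be a weight module.

For a coset $\Lambda\in\mathbb C^n/\mathbb Z^n$, let $\mathcal O_C(\Lambda)$ and $\mathcal O_D(\Lambda)$ consist of the modules in category $\mathcal O$ with weights in $\Lambda$.

**Theorem B.** *Let $\Lambda\subset(\mathbb C\setminus\mathbb Z)^n$. Every module in $\mathcal O_D(\Lambda)$ is nondegenerate, and $\Theta(M)=\mathbb C[z]\boxtimes M$ defines an equivalence $\mathcal O_D(\Lambda)\to\mathcal O_C(\Lambda)$. For all $\lambda\in\Lambda$,*
$$\Delta_C(\lambda+\mathbf 1)\cong\mathbb C[z]\boxtimes\Delta_D(\lambda),\qquad L_C(\lambda+\mathbf 1)\cong\mathbb C[z]\boxtimes L_D(\lambda).$$

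Let $\mathcal W_\mu$ be the category of $\mathcal A$-modules on which each $z_k\partial_k$ acts locally finitely with eigenvalues in $\mu_k+\mathbb Z$. Let $\mathcal F_\mu\subset\mathcal W_\mu$ consist of the weight modules with finite multiplicities.

**Theorem C.** *Let $\lambda\in(\mathbb C\setminus\mathbb Z)^n$ and $N\in\mathcal W_\mu$.*

1. *If $\mu_k+\lambda_k\notin\mathbb Z$ for all $k$, the submodules of $N\boxtimes L_D(\lambda)$ are exactly the $N'\boxtimes L_D(\lambda)$ with $N'$ a submodule of $N$. The functor $-\boxtimes L_D(\lambda)$ is then fully faithful on $\mathcal W_\mu$.*
2. *The module $N\boxtimes L_D(\lambda)$ is simple if and only if $N$ is simple and $\mu_k+\lambda_k\notin\mathbb Z$ for all $k$.*

For $L_D(\lambda)$ of spinor type, let $\mathcal B(\lambda,\gamma)$ be the category of bounded $\mathfrak{sp}_{2n}$-modules with weights in $\gamma+Q$ and with the generalized central character of $L_C(\lambda+\mathbf 1)$.

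**Theorem D.** *If $L_D(\lambda)$ is of spinor type and no $\mu_k$ lies in $\frac12+\mathbb Z$, then*
$$-\boxtimes L_D(\lambda):\ \mathcal F_\mu\longrightarrow\mathcal B(\lambda,\,2\mu+\lambda+\mathbf 1)$$
*is an equivalence. Every indecomposable infinite-dimensional bounded $\mathfrak{sp}_{2n}$-module is isomorphic to $N\boxtimes L_D(\lambda)$ for some such $\lambda,\mu$ and some $N\in\mathcal F_\mu$.*

So all indecomposables are realized explicitly, including those in wild blocks, and no subquotients are needed. In §8 we also construct the modules $V(\mu,M)$ proposed in [FGRZ], for every $\mu$.

The existence of *some* equivalence in Theorems B and D is known from [So] and [GS]. What is new there is that the single formula (1) realizes both. We do not use [So], and we use [GS] only for Theorem D.

## 2. Vector operators

In §§2–5, $R$ is as in Theorem A, and $n=1$ is allowed. Write $\mathbf e_k,\mathbf f_k,\mathbf h_k,\mathbf q_k$ for the right-hand sides of (1). We use the vector operator calculus of Bracken and Green [BG].

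A *$k$-vector* is a linear map $Y:V_k\to R$ such that $[g,Y(a)]=Y(ga)$ for $g\in\mathfrak{so}_{2k}$, and whose values commute with $z_j,\partial_j$ for $j\le k$. With sums over an orthonormal basis of $V_k$, put
$$Y\cdot Z=\sum_bY(b)Z(b),\qquad(B_kY)(a)=\sum_bJ(a,b)Y(b)-(k-1)Y(a).$$
Then $B_kY$ is again a $k$-vector. The Casimir element $C_k=-\frac12\sum_{a,b}J(a,b)^2$ corresponds to $\sum\ell_i^2$ plus a constant.

**Lemma 1.** *For $k$-vectors $Y,Z$:*

(a) $[C_k,Y]=(2B_k-1)Y$;

(b) $B_kY\cdot Z+Y\cdot B_kZ=Y\cdot Z$;

(c) $B_k[P_k,Y]=P_kY$.

*Proof.* (a) Combine $[g^2,y]=2g[g,y]-[g,[g,y]]$ with
$$\sum_{a,b}J(a,b)[J(a,b),Y(c)]=-2\sum_bJ(c,b)Y(b),$$
$$\sum_{a,b}[J(a,b),[J(a,b),Y(c)]]=-2(2k-1)Y(c).$$

(b) This follows from $\sum_b[J(a,b),Y(b)]=(2k-1)Y(a)$.

(c) By (a), we must show that
$$\tfrac12(\operatorname{ad}C_k+1)[P_k,Y(a)]-P_kY(a)=0.$$
Moving all elements of $\mathfrak{so}_{2k}$ to the right writes the left side as $\sum_bY(b)r_b$. The elements $r_b\in U(\mathfrak{so}_{2k})$ do not depend on $R$ or $Y$. Finite-dimensional simple modules $M$ separate the elements of $U(\mathfrak{so}_{2k})$. So it suffices to treat $Y(a):M\to V_k\otimes M$, $m\mapsto a\otimes m$.

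If $M$ has parameter $\ell$, each summand of $V_k\otimes M$ has parameter $\ell'=\ell+s\varepsilon_i$ for some $i$ and $s=\pm1$. On the corresponding component of $Y$, the operator $\frac12(\operatorname{ad}C_k+1)$ acts by $s\ell_i'$, and $\operatorname{ad}P_k$ acts by $s\prod_{j\ne i}\ell_j$, up to the normalization of $P_k$. The product is $\prod_j\ell'_j$, as required. ∎

For $k<n$, $a\in V_k$ and $c\perp V_k$, define
$$T_k(a,c)=P_k^{-1}[P_k,J(a,c)].$$
By Lemma 1(c), $B_kT_k(\cdot,c)=J(\cdot,c)$.

**Lemma 2.** *Let $a,b\in V_k$ and $c,d\perp V_k$, possibly with coefficients in $\mathbb C[z]$. If $a=b$ or $c=d$, then*
$$[J(b,d),T_k(a,c)]=T_k(b,d)\,T_k(a,c)+(a,b)(c,d).$$

*Proof.* We have $T_k(a,c)=-P_k^{-1}\operatorname{Pf}(J(a,c)\omega_k)$ and $[J(b,d),P_k^{-1}]=T_k(b,d)P_k^{-1}$. Hence the left side equals
$$T_k(b,d)T_k(a,c)-P_k^{-1}\operatorname{Pf}\big(J(b,d)J(a,c)\omega_k\big).$$
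On $\bigwedge V$, the element $J(a,c)$ acts as $a\wedge i_c-c\wedge i_a$, where $i$ denotes contraction. Therefore
$$J(b,d)J(a,c)\omega_k=-(a,b)(c,d)\,\omega_k-d\wedge c\wedge i_bi_a\omega_k.$$
The last term vanishes if $a=b$ or $c=d$. ∎

**Notation at level $k$.** When $k$ is fixed, we drop the subscript $k$ from $z,\partial,H,\kappa,u,w,\mathbf f,B$. We write $B'=B_{k-1}$ and $Y_\pm=Y(v_{\pm k})$. *Dot products are then taken over $V_{k-1}$.* We use the $(k-1)$-vectors
$$J_+=J(\cdot,v_k),\quad K=J(\cdot,v_{-k}),\quad X=J_++zK,\quad T=T_{k-1}(\cdot,w),\quad T'=\partial T-K.$$
The values of $K$ commute with each other, and $\kappa=\frac12K\cdot K$. We have
$$B'T=X,\qquad B'T'=\partial X-B'K,\qquad T\cdot X=-2(k-1)z.\tag{2}$$
For the last identity, Lemma 1(b) gives $X\cdot T+T\cdot X=T\cdot T$, while Lemma 2 gives $X\cdot T-T\cdot X=T\cdot T+4(k-1)z$.

For a $k$-vector $Y$, the definition of $B$ gives
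$$(BY)_-=-K\cdot Y-(H+k-1)Y_-,\qquad(BY)_+=-J_+\cdot Y+(H-k+1)Y_+.\tag{3}$$

**Lemma 3.** *At level $k$, for any $k$-vector $Y$,*
$$[\mathbf f,Y(u)]=\partial Y(u)+(BY)_-,\qquad[\mathbf f,T]=T'.$$
*Both right-hand sides commute with $\mathbf f$.*

*Proof.* Directly, $[\mathbf f,z]=2z\partial+H+1$ and $[\mathbf f,\partial]=-\partial^2$. If $y$ commutes with $z,\partial,\kappa$ and $[H,y]=-y$, then
$$[\mathbf f,y]=-\partial y,\qquad[\mathbf f,zy]=(z\partial+H+1)y.\tag{4}$$
This applies to $Y_-$, $(BY)_-$, and the values of $K$ and $B'K$.

For $a,b\in V_{k-1}$ we have
$$[K(b),Y_+]=Y(b),\quad[K(b),Y(a)]=-(a,b)Y_-,\quad[K(b),J_+(a)]=(a,b)H+J(a,b).$$
Summing over an orthonormal basis yields
$$[\kappa,Y_+]=K\cdot Y+(k-1)Y_-=-(BY)_--HY_-,\qquad[\kappa,J_+]=HK+B'K.$$
Together with (4), this gives
$$[\mathbf f,Y(u)]=\partial Y_++(BY)_-+HY_--(z\partial+H+1)Y_-=\partial Y(u)+(BY)_-,$$
$$[\mathbf f,X]=\partial J_+-HK-B'K+(z\partial+H+1)K=\partial X-B'K.$$
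Both identities have the form $[\mathbf f,t]=\partial t+y$ with $y$ as in (4). Hence
$$[\mathbf f,[\mathbf f,t]]=-\partial^2t+\partial(\partial t+y)-\partial y=0.$$

Finally, $\mathbf f$ commutes with $\mathfrak{so}_{2k-2}$. Applying $P_{k-1}^{-1}\operatorname{ad}P_{k-1}$ to the identities for $X$, and using Lemma 1(c), gives those for $T$. ∎

## 3. Existence of the homomorphism

Let $\mathfrak s_k=\langle e_k,h_k,f_k\rangle\cong\mathfrak{sl}_2$ and $\mathfrak s=\bigoplus_k\mathfrak s_k$. We verify four relations and then show that they suffice.

**(R1)** *Formula (1) defines a Lie algebra homomorphism on $\mathfrak s$.*

The relations of $\mathfrak s_k$ follow from $[H_k,\kappa_k]=-2\kappa_k$. The images of different $\mathfrak s_k$ commute because $H_k$ and $\kappa_k$ lie in $U(\mathfrak{so}_{2k})$ and commute with $\mathfrak{so}_{2k-2}$.

**(R2)** *The element $\mathbf q_k$ commutes with the image of $\mathfrak s_j$ for $j\ne k,k+1$. For $j=k,k+1$,*
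$$[\mathbf e_j,\mathbf q_k]=0,\qquad[\mathbf h_j,\mathbf q_k]=\mathbf q_k,\qquad[\mathbf f_j,[\mathbf f_j,\mathbf q_k]]=0.$$

For $j<k$, use that $\mathbf q_k$ commutes with $\mathfrak{so}_{2k-2}$. For $j>k+1$, use that $H_j$ and $\kappa_j$ commute with $\mathfrak{so}_{2k+2}$. The first two displayed relations are immediate, and the third is Lemma 3.

**(R3)** $[[\mathbf f_{k-1},\mathbf q_{k-1}],\mathbf q_{k-1}]=\frac12\mathbf e_k$ *and* $[[\mathbf f_k,\mathbf q_{k-1}],\mathbf q_{k-1}]=\frac12\mathbf e_{k-1}$.

Work at level $k$ and put $a=u_{k-1}$, $b=v_{1-k}$, so that $2\mathbf q_{k-1}=T(a)$. By Lemmas 3 and 2, four times the two left-hand sides are
$$[\partial_{k-1}T(a)+X(b),T(a)]=-T(b)T(a)+[X(b),T(a)]=(a,b)(w,w)=2z_k,$$
$$[\partial T(a)-K(a),T(a)]=T_{k-1}(a,v_{-k})T(a)-[K(a),T(a)]=-(a,a)(w,v_{-k})=2z_{k-1}.$$

**(R4)** $[\mathbf q_k,\mathbf q_l]=0$.

Let $k<l$. The element $\mathbf q_k$ is built, using inverses, from the $z_j$ and from elements $J(a,b)$ with $a,b$ in the $\mathbb C[z]$-span of $V_k$ and $w_{k+1}$. Such $a,b$ lie in $V_l[z]$ and are orthogonal to $u_l$ and $w_{l+1}$. So $J(a,b)$ commutes with $P_l$ and with $J(u_l,w_{l+1})$.

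**These relations suffice.** Put $\Pi_k=\langle x_k,p_k\rangle$ and $\mathfrak m_k=\Pi_k\Pi_{k+1}\subset\mathfrak{sp}_{2n}$. By (R1) and (R2), formula (1) extends to an $\mathfrak s$-equivariant linear map $\phi:\mathfrak s\oplus\bigoplus_k\mathfrak m_k\to R$.

The $\mathfrak s$-module $\bigwedge^2\mathfrak m_k\cong S^2\Pi_{k+1}\oplus S^2\Pi_k$ is generated by $[f_k,q_k]\wedge q_k$ and $[f_{k+1},q_k]\wedge q_k$. Since (R3) also holds in $\mathfrak{sp}_{2n}$, the map $\phi$ is a homomorphism on each subalgebra $\mathfrak s\oplus\mathfrak m_k$.

By (R4), the map $y\otimes y'\mapsto[\phi y,\phi y']$ vanishes on the $\mathfrak s$-submodule of $\mathfrak m_k\otimes\mathfrak m_l$ generated by $q_k\otimes q_l$. For $l>k+1$ this is the whole space. For $l=k+1$ it is $\Pi_k\otimes S^2\Pi_{k+1}\otimes\Pi_{k+2}$.

Now take the Chevalley generators
$$E_0=x_1^2,\qquad F_0=-p_1^2,\qquad E_k=2p_kx_{k+1},\qquad F_k=2x_kp_{k+1}\quad(1\le k<n).$$
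The tensors $E_k\otimes F_{k+1}$ and $F_k\otimes E_{k+1}$ lie in $\Pi_k\otimes S^2\Pi_{k+1}\otimes\Pi_{k+2}$. Hence the images under $\phi$ satisfy all relations of Serre's presentation, except possibly the Serre relations themselves.

Let $\theta=(\operatorname{ad}\phi F_i)^{1-a_{ij}}\phi F_j$ be a Serre element. By the standard lemma [H1, §18.2], the relations already proved imply that $\theta$ commutes with every $\phi E_l$. Since $e_{k+1}$ is a nonzero multiple of $[E_k,[E_k,e_k]]$, it follows that $\theta$ commutes with every $\mathbf e_k$.

Also $\theta$ lies in a finite-dimensional $\operatorname{ad}\mathfrak s$-module. So if $\theta\ne0$, its weight has nonnegative coordinates. This is impossible, because $\sum_kk\,h_k$ is negative on the weight of every $F_i$. Thus $\theta=0$. The Serre relations for the $\phi E_i$ follow symmetrically, using the $\mathbf f_k$. This proves that $\Phi$ exists. ∎

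## 4. From orthogonal to symplectic vector operators

For linear maps $\alpha,\beta$ from $W_k$ to an algebra, put
$$\langle\alpha,\beta\rangle=\sum_{j\le k}\big(\alpha(x_j)\beta(p_j)-\alpha(p_j)\beta(x_j)\big).$$
Let $\mathfrak{sp}_{2k}$ act on $R$ by $\operatorname{ad}\circ\,\Phi$.

**Lemma 4.** *For each $k$-vector $Y$ there is a unique $\mathfrak{sp}_{2k}$-equivariant map $\hat Y:W_k\to R$ with $\hat Y(x_k)=Y(u_k)$. For any two $k$-vectors,*
$$\langle\hat Y,\hat Z\rangle=Y\cdot B_kZ\qquad(\text{dot product over }V_k).$$

*Proof.* Work at level $k$. The element $Y(u)$ has weight $\varepsilon_k$. Since $u$ is orthogonal to $V_{k-1}$ and $w$, it commutes with $\Phi(\mathfrak{sp}_{2k-2})$, $\mathbf q_{k-1}$ and $\mathbf e_k$. So it is killed by $E_0,\dots,E_{k-1}$.

By Lemma 3, $Y(u)$ is finite under $\mathfrak s_1\oplus\dots\oplus\mathfrak s_k$. It therefore generates a highest weight module, with respect to the $E_i$, whose set of weights is stable under $-1$. This module is finite-dimensional, so it is $0$ or $W_k$. This gives existence and uniqueness.

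We prove the formula by induction. For $k=1$ the computation below applies with all dot products empty. Lemma 3 gives
$$\hat Y(p_k)=\partial Y(u)+(BY)_-.$$
For $k>1$, the relation $x_{k-1}=2[[f_k,q_{k-1}],x_k]$ gives
$$\hat Y(x_{k-1})=[T'(u_{k-1}),Y(u)]=-Y^\flat(u_{k-1}),\qquad\text{where }Y^\flat=Y|_{V_{k-1}}+Y_-T.$$
Here $Y^\flat$ is a $(k-1)$-vector. By uniqueness and induction, the terms $j<k$ of $\langle\hat Y,\hat Z\rangle$ sum to $Y^\flat\cdot B'Z^\flat$.

On $V_{k-1}$ we have $BZ=B'Z-Z+J_+Z_-+KZ_+$ and $[J_+,Z_-]=[X,Z_-]=Z$. Hence
$$B'Z^\flat=B'Z+Z_-X=BZ-K\,Z(u).$$
By Lemma 1(b) and (2),
$$T\cdot B'Z^\flat=(T\cdot Z-X\cdot Z)+\big((T\cdot X)Z_--T\cdot Z\big)=-X\cdot Z-2(k-1)zZ_-.$$
So the terms $j<k$ sum to
$$Y\cdot BZ-(Y\cdot K)Z(u)-Y_-\big(X\cdot Z+2(k-1)zZ_-\big).\tag{5}$$

The term $j=k$ is $\big(Y_--(BY)_-\big)Z(u)+Y(u)(BZ)_-$. Use (3), together with $K\cdot Y=Y\cdot K-(2k-2)Y_-$ and $HY_-=Y_-(H-1)$, to rewrite it as
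$$\big(Y\cdot K+Y_-(H-k+1)\big)Z(u)+Y(u)(BZ)_-.\tag{6}$$
The sum of (5) and (6) is
$$Y\cdot BZ+Y_+(BZ)_-+Y_-\Big\{(H-k+1)Z(u)-X\cdot Z-2(k-1)zZ_--z(BZ)_-\Big\}.$$
By (3), the expression in braces is $(BZ)_+$. The total is thus the dot product of $Y$ and $BZ$ over $V_k$. ∎

## 5. The centres

Call $\lambda$ *antidominant* if $\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{>0}$ for all positive roots $\alpha$. Call it *$\rho$-dominant* if $\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{<0}$ for all positive $\alpha$. The Verma module is simple in the first case and projective in $\mathcal O$ in the second [H2, §§4.8, 3.8].

If $\lambda\in(\mathbb C\setminus\mathbb Z)^n$, no long root is integral for $\lambda+\mathbf 1+\rho_C=\lambda+\rho_D$. So $\lambda$ has either property in type $D$ exactly when $\lambda+\mathbf 1$ has it in type $C$.

**Lemma 5.** *Let $\Lambda\subset(\mathbb C\setminus\mathbb Z)^n$ and $\lambda\in\Lambda$.*

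(a) *$P_1,\dots,P_n$ act bijectively on every $M\in\mathcal O_D(\Lambda)$.*

(b) *$\Theta\Delta_D(\lambda)$ has the character of $\Delta_C(\lambda+\mathbf 1)$. The two modules are isomorphic if $\lambda$ is antidominant.*

*Proof.* (a) The element $P_k$ preserves the finite-dimensional weight spaces, so it suffices to prove injectivity. A nonzero kernel would contain an $\mathfrak{so}_{2k}$-highest vector of some weight $\gamma\in\Lambda$. But $P_k$ acts on that vector by a nonzero multiple of $\prod_{i\le k}(\gamma_i+1-i)\ne0$.

(b) By (1),
$$\operatorname{ch}\Theta M=\operatorname{ch}M\cdot\prod_k\frac{e^{\varepsilon_k}}{1-e^{2\varepsilon_k}}.$$
This gives the first claim. In particular, a nonzero vector of weight $\lambda+\mathbf 1$ is a highest weight vector. If $\Delta_C(\lambda+\mathbf 1)$ is simple, this vector generates a copy of it, which is the whole module by characters. ∎

*End of the proof of Theorem A.* The formulas (1) are compatible with $\mathfrak{sp}_{2k}\subset\mathfrak{sp}_{2n}$. By induction we need only treat $c\in Z(\mathfrak{sp}_{2n})$. We may take $R$ to be universal, obtained by freely adjoining the inverses. Let $R^\circ$ be the image of $\mathcal A\otimes U(\mathfrak{so}_{2n})$ in $R$.

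We first show that $\Phi(c)\in R^\circ$. This is clear for $n=1$. For $n>1$, work at level $n$, and define $\alpha_1,\alpha_2:W_{n-1}\to\mathfrak{sp}_{2n}$ by $\alpha_1(\xi)=2\xi x_n$ and $\alpha_2(\xi)=2\xi p_n$. Then $\Phi\alpha_1=\hat T$ and $\Phi\alpha_2=\widehat{T'}$. By induction, some quadratic Casimir element $C\in Z(\mathfrak{sp}_{2n-2})$ has $\Phi(C)=C_{n-1}$.

As an $\mathfrak{sp}_{2n-2}$-module, $\mathfrak{sp}_{2n}=\mathfrak{sp}_{2n-2}\oplus W_{n-1}\oplus W_{n-1}\oplus\mathfrak s_n$. By the first fundamental theorem for the symplectic group, the invariants of a matrix $S\in\mathfrak{sp}_{2n-2}$ and two vectors $\xi_1,\xi_2$ are generated by the traces of powers of $S$ and the symplectic products of $S^j\xi_a$ with $\xi_b$. Taking leading symbols shows that $U(\mathfrak{sp}_{2n})^{\mathfrak{sp}_{2n-2}}$, which contains $c$, is generated by
$$Z(\mathfrak{sp}_{2n-2}),\qquad\mathfrak s_n,\qquad\langle\alpha_1,\alpha_2\rangle,\qquad\big\langle(\operatorname{ad}C+1)^j\alpha_a,\alpha_b\big\rangle\quad(j\ge1).$$

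The first two families map into $R^\circ$. By Lemmas 1(a) and 4, the last family maps to the elements $2^j(B')^jY\cdot B'Z$ with $Y,Z\in\{T,T'\}$. These lie in $R^\circ$ by (2). For the remaining generator,
$$\Phi\langle\alpha_1,\alpha_2\rangle=T\cdot(X\partial+K-B'K)=-2(n-1)z\partial+X\cdot K\in R^\circ.$$

So $\Phi(c)$ is the image of some $\tilde c\in\mathcal A\otimes U(\mathfrak{so}_{2n})$. By Lemma 5(b), $\tilde c-\iota(c)$ annihilates $\mathbb C[z]\otimes\Delta_D(\lambda)$ for a Zariski dense set of $\lambda$. These modules are jointly faithful for $\mathcal A\otimes U(\mathfrak{so}_{2n})$. Hence $\tilde c=\iota(c)$. ∎

## 6. Proof of Theorem B

Write $W=W_n$, and note that $\operatorname{ch}W=\operatorname{ch}V$. Nondegeneracy is Lemma 5(a).

**Step 1: $\Theta(V\otimes M)\cong W\otimes\Theta M$ for $M\in\mathcal O_D(\Lambda)$.**

Take $R=\operatorname{End}_{\mathbb C}\big(\Theta M\oplus\Theta(V\otimes M)\big)$. Define $n$-vectors by $Y(a)m=a\otimes m$ and $Z(a)(b\otimes m)=(a,b)m$, each zero on the other summand. Then $Y\cdot Z$ is the projection onto $\Theta(V\otimes M)$.

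By Lemma 5(a) we may form $Z'=P_n^{-1}[P_n,Z]$. Lemmas 1(c) and 4 give $\langle\hat Y,\widehat{Z'}\rangle=Y\cdot Z$. Hence the homomorphism
$$W\otimes\Theta M\to\Theta(V\otimes M),\qquad\xi\otimes t\mapsto\hat Y(\xi)t,$$
is surjective. Both sides have the same character, so it is bijective.

**Step 2: $\Theta\Delta_D(\lambda)\cong\Delta_C(\lambda+\mathbf 1)$.**

Choose $\eta=m\rho_D$, with $m$ a large integer, so that $\lambda-\eta$ is antidominant. The module $L_D(\eta)$ is a summand of some $V^{\otimes r}$. The product of highest vectors gives an embedding $\Delta_D(\lambda)\subset V^{\otimes r}\otimes\Delta_D(\lambda-\eta)$.

By Step 1 and Lemma 5(b), $\Theta\Delta_D(\lambda)$ embeds in $W^{\otimes r}\otimes\Delta_C(\lambda-\eta+\mathbf 1)$. The latter is free over the enveloping algebra of the negative nilradical. So the highest vector of $\Theta\Delta_D(\lambda)$ generates a Verma module, which is everything by characters.

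**Step 3: equivalence.**

Consider the modules $G=V^{\otimes r}\otimes\Delta_D(\gamma)$, with $r\ge0$ and $\gamma\in\Lambda$ $\rho$-dominant. They are projective, and every object of $\mathcal O_D(\Lambda)$ is a quotient of a finite sum of them [H2, §3.8]. By Steps 1 and 2, their images are the analogous generators $W^{\otimes r}\otimes\Delta_C(\gamma+\mathbf 1)$ of $\mathcal O_C(\Lambda)$. In particular, $\Theta$ takes values in $\mathcal O_C(\Lambda)$.

We have $\dim\operatorname{Hom}(G,M)=[V^{\otimes r}\otimes M:L_D(\gamma)]$. Since $L_D(\gamma)$ occurs in no other Verma module, this is the coefficient of $\operatorname{ch}\Delta_D(\gamma)$ in the Verma expansion of $(\operatorname{ch}V)^r\operatorname{ch}M$. The same computation in type $C$ gives the same number for $\dim\operatorname{Hom}(\Theta G,\Theta M)$.

As $\Theta$ is faithful, it is bijective on these Hom spaces. An exact functor that carries a family of projective generators fully faithfully onto a family of projective generators is an equivalence. The assertion on simple modules now follows from Step 2. ∎

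## 7. Proof of Theorem C

Put $L=L_D(\lambda)$. We first remove the terms $\kappa_k$ by a conjugation.

On $L$, each $\kappa_k$ is locally nilpotent and $H_k$ has no integer eigenvalue. Define
$$g_k=\sum_{m\ge0}z_k^m\,g_{k,m},\qquad g_{k,0}=1,\qquad g_{k,m}=\frac1{m(H_k+m)}\,\kappa_k\,g_{k,m-1}.$$
These are commuting, locally unipotent, $\mathbb C[z]$-linear automorphisms of $\mathbb C[z]\otimes L$. They therefore act on $N\otimes L$ for every $N$.

Put $\mathbf f_k^0=(z_k\partial_k+H_k+1)\partial_k$. Since $[H_k,g_{k,m}]=-2mg_{k,m}$, we get
$$[\mathbf f_k^0,\,z_k^mg_{k,m}]=m(H_k+m)\,z_k^{m-1}g_{k,m}.$$
Thus $\mathbf f_kg_k=g_k\mathbf f_k^0$. Conjugation by $g=g_1\cdots g_n$ fixes $\mathbf e_k$ and $\mathbf h_k$, and replaces $\mathbf f_k$ by $\mathbf f_k^0$. It replaces $\mathbf q_k$ by
$$\tilde q_k=g^{-1}\mathbf q_kg=\sum_\alpha z^\alpha s_{k,\alpha},\qquad s_{k,\alpha}\in\operatorname{End}L,$$
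a sum which is finite on each vector. Let $\mathcal E\subset\operatorname{End}L$ be the algebra generated by all $H_k$ and $s_{k,\alpha}$. It does not depend on $N$.

**Claim.** *If $\mu_k+\lambda_k\notin\mathbb Z$ for all $k$, the submodules of $N\otimes L$ for the conjugated action are exactly its $\mathcal A\otimes\mathcal E$-submodules.*

An $\mathcal A\otimes\mathcal E$-submodule is clearly stable under the conjugated action. Conversely, let $S$ be stable under that action. Then $S$ is stable under the commuting locally finite operators $\mathbf h_k$ and
$$(\mathbf h_k-1)^2-4z_k\mathbf f_k^0=H_k^2.$$
The generalized eigenvalue of $\mathbf h_k$ determines the eigenvalue $t$ of $H_k$ modulo $2\mathbb Z$. Since $t\notin\mathbb Z$, we have $t\not\equiv-t$. So $H_k$ is scalar on each joint generalized eigenspace of $\mathbf h_k$ and $H_k^2$.

Hence $S$ is stable under $H_k$, and so under $z_k\partial_k$. The operator $z_k\partial_k+H_k+1$ is locally finite with nonzero eigenvalues, so its inverse also preserves $S$. Therefore $S$ is stable under $\partial_k$, and so under $\mathcal A$.

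Taking commutators with the $\partial_j$, we see that $S$ is stable under all $z$-derivatives $\tilde q_k^{(\beta)}$. Taylor's formula
$$\alpha!\,s_{k,\alpha}=\sum_\beta\frac{(-z)^\beta}{\beta!}\,\tilde q_k^{(\alpha+\beta)}$$
is finite on each vector. So $S$ is stable under $\mathcal E$, which proves the claim.

**Part 1.** Apply the claim to $N=\mathbb C[z]$. By Theorem B, $\mathbb C[z]\boxtimes L$ is simple, so $L$ is a simple $\mathcal E$-module. It has countable dimension, so $\operatorname{End}_{\mathcal E}L=\mathbb C$.

By the density theorem, for any $N$ the $\mathcal A\otimes\mathcal E$-submodules of $N\otimes L$ are the spaces $N'\otimes L$ with $N'$ a submodule of $N$. These spaces are preserved by $g^{\pm1}$, which gives the description of submodules. Applying it to the graph of a homomorphism $N_1\boxtimes L\to N_2\boxtimes L$, inside $(N_1\oplus N_2)\boxtimes L$, shows that the functor is full. It is clearly faithful.

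**Part 2.** It remains to treat the case $N\neq0$ and $\mu_k+\lambda_k\in\mathbb Z$ for some $k$. Then $\mu_k\notin\mathbb Z$, so $\partial_k$ is bijective on $N$, and every integer is an eigenvalue of $z_k\partial_k+H_k$.

The operator $\mathbf f_k^0=\partial_k(z_k\partial_k+H_k)$ kills the eigenvectors with eigenvalue $0$. No power of it kills an eigenvector with eigenvalue $-1$. So the vectors on which $f_k$ acts locally nilpotently form a nonzero proper submodule. ∎

## 8. Bounded modules and tableaux

### 8.1. Proof of Theorem D

We use two published results, valid for $n\ge2$.

- **[Ma]**, see also [FGRZ, §3]. Every infinite-dimensional simple bounded $\mathfrak{sp}_{2n}$-module has the central character of $L_C(\lambda+\mathbf 1)$ for some $L_D(\lambda)$ of spinor type.
- **[GS].** Let $\Gamma$ be the path algebra of the quiver $\bullet\rightleftarrows\bullet$ modulo the paths of length two. Each of $\mathcal F_\mu$ and $\mathcal B(\lambda,\gamma)$ is equivalent to the category of finite-dimensional $\Gamma^{\otimes r}$-modules. In the first case $r=\#\{k:\mu_k\in\mathbb Z\}$, and in the second $r=\#\{k:\gamma_k\in\frac12+\mathbb Z\}$. The simple objects of $\mathcal F_\mu$ are multiplicity free.

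The algebra $\Gamma^{\otimes r}$ has $2^r$ simple modules, and the injective hull of each has length $2^r$.

Let $\lambda,\mu$ be as in Theorem D and put $\gamma=2\mu+\lambda+\mathbf 1$. Since no $\mu_k$ lies in $\frac12+\mathbb Z$, the two values of $r$ agree and Theorem C(1) applies. By Theorem A, the functor $-\boxtimes L_D(\lambda)$ maps $\mathcal F_\mu$ to $\mathcal B(\lambda,\gamma)$. By Theorem C it is fully faithful and preserves submodule lattices. It is therefore injective on isomorphism classes of simple objects, and hence bijective by counting.

An indecomposable injective is sent to a module with simple socle and length $2^r$. Such a module must be the injective hull of its socle. So the essential image contains all injectives. It is closed under submodules by Theorem C, so it is the whole category.

Now take any indecomposable infinite-dimensional bounded module. It has one generalized central character, and its weights lie in one coset $\gamma+Q$. If all its simple subquotients were finite-dimensional, they would be mutually isomorphic and the module would be finite-dimensional. So by [Ma] it lies in some $\mathcal B(\lambda,\gamma)$.

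Choose $\mu$ with $2\mu\equiv\gamma-\lambda\pmod{\mathbb Z^n}$ and no $\mu_k\in\frac12+\mathbb Z$. The spinor weights $\lambda$ and $(-\lambda_1,\lambda_2,\dots,\lambda_n)$ give the same $\mathfrak{sp}_{2n}$-central character and lie in different $Q$-cosets. As $Q$ has index two in $\mathbb Z^n$, for one of these two weights we have $\gamma\in2\mu+\lambda+\mathbf 1+Q$. The equivalence just proved then applies. ∎

In particular, the infinite-dimensional simple bounded modules are exactly the modules $(N_1\otimes\dots\otimes N_n)\boxtimes L_D(\lambda)$, where $L_D(\lambda)$ is of spinor type and each $N_k$ is one of
$$\mathbb C[z_k],\qquad\mathbb C[z_k^{\pm1}]/\mathbb C[z_k],\qquad z_k^{\mu_k}\mathbb C[z_k^{\pm1}]\quad(2\mu_k\notin\mathbb Z).$$

### 8.2. The modules $V(\mu,M)$

Let $M$ be an $\mathfrak{so}_{2n}$-module with a basis of type $D$ tableaux $t$. We take this to include the usual property that the unprimed rows record central characters: in the normalization of [FGRZ], $Z(\mathfrak{so}_{2k})$ acts on $t$ by evaluation at $(t_{k1}-\frac12,\dots,t_{kk}-\frac12)$. One of the four conditions defining $C$-regularity in [FGRZ] is
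$$2t_{ki}-1\ne0\qquad(1\le i\le k\le n-1).\tag{7}$$

**Corollary.** *Suppose all basis tableaux of $M$ satisfy (7). Then, for every $\mu\in\mathbb C^n$,*
$$V(\mu,M):=z^\mu\,\mathbb C[z_1^{\pm1},\dots,z_n^{\pm1}]\boxtimes M$$
*is an $\mathfrak{sp}_{2n}$-module. It has a basis indexed by the type $C$ tableaux obtained by adding a left column $\nu\in\mu+\mathbb Z^n$ to a basis tableau of $M$. On each basis vector, $Z(\mathfrak{sp}_{2k})$ acts through the $k$-th unprimed row. For $M=L_D(\lambda)$ of spinor type and $\mu\in(\mathbb C\setminus\mathbb Z)^n$, it is isomorphic to the module $V(\mu,\lambda)$ of [FGRZ].*

*Proof.* The element $P_k$ acts on $t$ by a fixed nonzero multiple of $\pi_k(t)=\prod_i(2t_{ki}-1)$. So (7) says precisely that $M$ is nondegenerate. Take the basis $z^\nu\otimes t$ and apply Theorem A.

By [FGRZ, §4.4], $V(\mu,\lambda)$ is the localization of $L_C(\lambda+\mathbf 1)$ at $e_1,\dots,e_n$, twisted by the formal power $e_1^{\mu_1}\cdots e_n^{\mu_n}$. By Theorem B, $L_C(\lambda+\mathbf 1)\cong\mathbb C[z]\boxtimes L_D(\lambda)$. Since $\Phi(e_k)=z_k$, the twisted localization replaces $\mathbb C[z]$ by $z^\mu\mathbb C[z^{\pm1}]$. ∎

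The matrix coefficients are explicit in terms of those of $M$. The operators $\mathbf e_k,\mathbf f_k,\mathbf h_k$ involve no inverses. The $(t',t)$ entry of $\mathbf q_k$ is that of $J(u_k,w_{k+1})$ multiplied by $\frac12\big(1-\pi_k(t)/\pi_k(t')\big)$.

This gives the correspondence proposed in [FGRZ], functorially, with no genericity assumption on $\mu$ and with only one of the four regularity conditions. The action on tableaux is given by (1). I do not claim that Molev's type $C$ formulas, which [FGRZ] use in their two cases, hold verbatim in this basis.
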